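# Berndt's foliated Hopf hypersurfaces from a single equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt constructed pairwise non-congruent homogeneous Hopf hypersurfaces $M_\alpha$, $0\le\alpha<\infty$, with integrable maximal complex subbundle in the complex hyperbolic quadric $SO^o_{2,n}/(SO_2\times SO_n)$, $n\ge3$. We give a short elementary proof of his theorem. The whole family is given by the equation $2\operatorname{Re}f=\alpha|f|^2$, where $f$ is a quotient of two linear forms. Integrability holds because $f$ is holomorphic, homogeneity is linear algebra, and the shape operator is read off from one Taylor expansion.

## 1. Introduction

Let $M$ be a real hypersurface of a Kähler manifold, with unit normal $\zeta$, shape operator $A$ and Reeb field $\xi=-J\zeta$. The maximal complex subbundle of $TM$ is $\mathcal C=TM\cap J(TM)$. The hypersurface is *Hopf* if the integral curves of $\xi$ are geodesics of $M$. Since $\bar\nabla_\xi\xi=JA\xi$, this is equivalent to $A\xi\in\mathbb R\xi$. It is *homogeneous* if it is an orbit of a closed group of isometries of the ambient space.

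Hopf hypersurfaces with integrable $\mathcal C$ do not exist in non-flat complex space forms or in complex quadrics (see [1, §1]). The first examples in an irreducible Kähler manifold are due to Berndt.

**Theorem (Berndt [1, Theorem 1.1]).** *For $n\ge3$, the complex hyperbolic quadric $Q=SO^o_{2,n}/(SO_2\times SO_n)$ contains a family $M_\alpha$, $0\le\alpha<\infty$, of pairwise non-congruent homogeneous Hopf hypersurfaces whose maximal complex subbundle is integrable.*

### Previous work

Berndt's proof uses the restricted root spaces of $\mathfrak{so}_{2,n}$, the Iwasawa and Langlands decompositions, and results on cohomogeneity one actions from [2, 3]. It treats four cases separately. For $\alpha=0$ and $\alpha=2$, the shape operator is computed by the Koszul formula on a solvable group. For $0<\alpha<2$ and $\alpha>2$, it is computed from the curvature tensor by Jacobi fields, starting from $M_0$ and from an auxiliary complex hypersurface respectively.

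I know of no other proof. The recent paper of Li, Tamaru and Yao [7, Examples 3.6–3.10] quotes the examples case by case from [1]. Two related general constructions are Domínguez-Vázquez's canonical extension of submanifolds [6] and Burstall's harmonic Riemannian submersions onto rank-one subspaces [4]. Both rest on restricted roots and the Iwasawa decomposition.

### What is new

The new contribution is the proof. In the standard projective model of $Q$, recalled in Section 2, put

$$
f([z])=\frac{(z_1-z_3)+i(z_2-z_4)}{(z_1-z_3)-i(z_2-z_4)},
\qquad
M_\alpha=\{p\in Q:\ 2\operatorname{Re}f(p)=\alpha|f(p)|^2\}.
$$

We prove the following explicit form of Berndt's theorem.

**Theorem 1.** *Let $n\ge3$ and $0\le\alpha<\infty$. Then $M_\alpha$ is a closed embedded real hypersurface of $Q$ with the following properties.*

1. *Its maximal complex subbundle is $\ker df$, and is therefore integrable.*
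2. *It is homogeneous.*
3. *It is Hopf. For a suitable unit normal, $A\xi=\alpha\xi$, and $A|_{\mathcal C}$ has eigenvalues $0,1,-1$ with multiplicities $2,n-2,n-2$.*
4. *If $\beta\ge0$ and $\beta\neq\alpha$, no isometry of $Q$ maps $M_\alpha$ onto $M_\beta$.*

The proof, in Section 3, treats all $\alpha$ at once. It uses no Lie algebra structure theory, no curvature tensor, no Jacobi fields and no result from the papers above. Section 4 is not needed for the theorem. It recovers the further geometric description in the introduction of [1], and checks that our hypersurfaces are Berndt's.

The picture of a complex hypersurface sliding along a curve of constant curvature in a hyperbolic plane is Berndt's. The model and chart of Section 2 are classical (see, for example, [5, Appendix A]). So is the idea of projecting a symmetric domain holomorphically onto a boundary component [9], of which $f$ is an instance.

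## 2. The model

On $\mathbb C^{2+n}=\mathbb C^2\oplus\mathbb C^n$, with standard basis $e_1,\dots,e_{n+2}$, consider the complex **bilinear** form

$$
\langle z,z'\rangle=-z_1z_1'-z_2z_2'+z_3z_3'+\dots+z_{n+2}z_{n+2}'.
$$

Put

$$
\varepsilon=\frac{e_1+ie_2}{\sqrt2},\qquad \nu=\frac{e_3+ie_4}{\sqrt2}.
$$

Then $\langle\varepsilon,\bar\varepsilon\rangle=-1$ and $\langle\nu,\bar\nu\rangle=1$. All other products among $\varepsilon,\bar\varepsilon,\nu,\bar\nu$ vanish.

Sending $[z]$ to the plane with oriented basis $\operatorname{Re}z,\operatorname{Im}z$ identifies the complex manifold

$$
\{[z]\in\mathbb CP^{n+1}:\ \langle z,z\rangle=0,\ \langle z,\bar z\rangle<0\}\tag{1}
$$

with the set of oriented negative definite planes in $\mathbb R^{2,n}$, on which $O_{2,n}$ acts transitively. Hence $G=SO^o_{2,n}$ acts holomorphically and transitively on the connected component of $o=[\varepsilon]$. The stabiliser of $o$ is $K=SO_2\times SO_n$. This component is $Q=G/K$.

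The points of the quadric $\langle z,z\rangle=0$ with non-zero $\varepsilon$-coefficient are

$$
\bigl[\varepsilon+x+\tfrac12\langle x,x\rangle\,\bar\varepsilon\bigr],\qquad x\in\mathbb C^n.\tag{2}
$$

So $x$ is a holomorphic chart centred at $o$. In it, $K$ acts by the maps $x\mapsto e^{i\theta}Rx$ with $R\in SO_n$.

The metric of $Q$ is the $G$-invariant metric equal to $|dx|^2$ at $o$. This is the normalisation of [1]: a symmetric matrix $X\in\mathfrak{so}_{2,n}$ gives the tangent vector $X\varepsilon\in\mathbb C^n$, of squared length $\frac14\operatorname{tr}X^2$.

Since $x\mapsto-x$ is an isometry, the metric coefficients are even functions of $x$, so the Christoffel symbols vanish at $o$. Consequently:

> $(*)$ The shape operator at $o$ of a hypersurface through $o$ is its Euclidean shape operator in the chart (2).

## 3. Proof of Theorem 1

Let $u=\varepsilon+\nu$. The vectors $u,\bar u$ are linearly independent, and $\langle\cdot,\cdot\rangle$ vanishes identically on their span. The function of the introduction is

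$$
f([z])=\frac{\langle z,u\rangle}{\langle z,\bar u\rangle}.
$$

Let $\Delta\subset\mathbb C$ be the open unit disc.

**Lemma 2.** *The function $f$ is a well-defined holomorphic map $Q\to\Delta$, and $f(o)=0$.*

*Proof.* Suppose $|\langle z,u\rangle|=|\langle z,\bar u\rangle|$ for some $[z]\in Q$. Then $\langle z,\lambda u+\bar\lambda\bar u\rangle=0$ for some $\lambda$ with $|\lambda|=1$. So the non-zero real null vector $\lambda u+\bar\lambda\bar u$ is orthogonal to the negative definite plane spanned by $\operatorname{Re}z$ and $\operatorname{Im}z$. This is impossible, because the orthogonal complement of that plane is positive definite.

At $o$ we have $\langle\varepsilon,u\rangle=0$ and $\langle\varepsilon,\bar u\rangle=-1$. As $Q$ is connected, $|\langle z,u\rangle|<|\langle z,\bar u\rangle|$ everywhere on $Q$. ∎

**Lemma 3.** *Let $p\in Q$, and let $m$ be a holomorphic automorphism of $\Delta$ with $m(f(p))=0$. Then there is $\gamma\in G$ with $\gamma p=o$ and $f\circ\gamma=m\circ f$.*

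*Proof.* Write $m(t)=(\lambda t+\mu)/(\bar\mu t+\bar\lambda)$ and put $v=\lambda u+\mu\bar u\ne0$. Then

$$
m(f([z]))=\frac{\langle z,v\rangle}{\langle z,\bar v\rangle},\qquad \langle v,v\rangle=\langle v,\bar v\rangle=0.
$$

Choose $h\in G$ with $hp=o$. The hypothesis $m(f(p))=0$ gives $\langle\varepsilon,hv\rangle=0$. Hence $hv=c\varepsilon+y$ with $c\in\mathbb C$ and $y\in\mathbb C^n$.

The two equations for $v$ become $\langle y,y\rangle=0$ and $|y|=|c|$, and $c\neq0$ because $v\ne0$. Thus $\operatorname{Re}y$ and $\operatorname{Im}y$ are orthogonal and both have length $|c|/\sqrt2$. Since $n\ge3$, an element of $SO_n$ takes $y$ to $|c|\nu$. An element of $SO_2$ takes $c\varepsilon$ to $|c|\varepsilon$. Together they give $k\in K$ with $khv=|c|u$.

Put $\gamma=kh$. Then $\gamma p=o$ and, since $\gamma$ is real,

$$
f([\gamma z])=\frac{\langle\gamma z,\gamma v\rangle}{\langle\gamma z,\gamma\bar v\rangle}=m(f([z])).\qquad∎
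$$

In the chart (2), make the unitary change of coordinates

$$
x=-a\bar\nu-b\nu+w,\qquad a,b\in\mathbb C,\quad w\in\mathbb C^{n-2}=\operatorname{span}(e_5,\dots,e_{n+2}).
$$

Then $\frac12\langle x,x\rangle=ab+\frac12\langle w,w\rangle$. The vector $z$ in (2) therefore satisfies

$$
\langle z,u\rangle=-\bigl(a+ab+\tfrac12\langle w,w\rangle\bigr),\qquad \langle z,\bar u\rangle=-(1+b),
$$

and so

$$
f=a+\frac{\langle w,w\rangle}{2(1+b)}.\tag{3}
$$

Finally, put

$$
P_\alpha(t)=2\operatorname{Re}t-\alpha|t|^2,\qquad \Gamma_\alpha=\{t\in\Delta:P_\alpha(t)=0\}.
$$

The curve $\Gamma_\alpha$ is the part in $\Delta$ of a circle or line through $0$, and $M_\alpha=f^{-1}(\Gamma_\alpha)$.

**Smoothness and integrability.** By (3), $df_o=da\ne0$. Every point of $\Delta$ can be moved to $0$ by an automorphism, so Lemma 3 gives $df\ne0$ everywhere. Thus $f$ is a holomorphic submersion, and $M_\alpha$ is a closed embedded real hypersurface through $o$. Its tangent bundle contains the complex subbundle $\ker df$ of complex rank $n-1$, which must be $\mathcal C$. The fibres of $f$ over $\Gamma_\alpha$ are integral manifolds of $\mathcal C$.

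**Homogeneity.** Let $p\in M_\alpha$ and $s=f(p)$. Since $P_\alpha(s)=0$, the number $\omega=1-\alpha\bar s$ satisfies $|\omega|=1$ and $\omega s=-\bar s$. Consider the automorphism $m(t)=\omega(t-s)/(1-\bar st)$ of $\Delta$. Expanding with these relations gives

$$
\begin{aligned}
|1-\bar st|^2\,P_\alpha(m(t))
&=2\operatorname{Re}\bigl[\omega(t-s)(1-s\bar t)\bigr]-\alpha|t-s|^2\\
&=2\operatorname{Re}\bigl[t-\alpha\bar st+\bar s(1+|t|^2)-|s|^2\bar t\,\bigr]-\alpha|t-s|^2\\
&=(1-|s|^2)\,P_\alpha(t).
\end{aligned}
$$

So $m$ takes $s$ to $0$ and preserves $\Gamma_\alpha$ and each of its sides. The element $\gamma$ of Lemma 3 then takes $p$ to $o$ and preserves $M_\alpha$ and each of its sides. Hence the stabiliser of $M_\alpha$ in $G$, which is a closed subgroup, acts transitively on $M_\alpha$.

**The shape operator.** Let $\zeta$ be the unit normal pointing into $\{P_\alpha\circ f>0\}$. The holomorphic isometries $\gamma$ just found preserve $\zeta$, so it suffices to work at $o$. By (3),

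$$
P_\alpha\circ f=2\operatorname{Re}a+\operatorname{Re}\langle w,w\rangle-\alpha|a|^2+O(|x|^3).
$$

Write $r=\operatorname{Im}a$. Near $o$, the hypersurface $M_\alpha$ is therefore a graph over the variables $(r,b,w)$:

$$
\operatorname{Re}a=\tfrac12\bigl(\alpha r^2-|\operatorname{Re}w|^2+|\operatorname{Im}w|^2\bigr)+\text{terms of order at least }3.
$$

In the coordinates $(a,b,w)$ we have $\zeta_o=(1,0,0)$ and $\xi_o=(-i,0,0)$. By $(*)$, the shape operator at $o$ is the Hessian of this graph:

$$
A(ir,\,b,\,w)=(i\alpha r,\ 0,\ -\bar w).\tag{4}
$$

In particular $A\xi=\alpha\xi$, so $M_\alpha$ is Hopf. On $\mathcal C_o=\{a=0\}$, the eigenvalue is $0$ on the complex $b$-line, $1$ on imaginary $w$, and $-1$ on real $w$. The multiplicities are $2$, $n-2$ and $n-2$.

**Non-congruence.** By (4), $|\operatorname{tr}A|=\alpha$. This number does not depend on the choice of unit normal and is preserved by all isometries of $Q$.

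This proves Theorem 1, and with it Berndt's theorem. ∎

## 4. Further geometry of the examples

### Topology and leaves

**Proposition 4.** *The hypersurface $M_\alpha$ is diffeomorphic to $\mathbb R^{2n-1}$ for $\alpha\le2$ and to $S^1\times\mathbb R^{2n-2}$ for $\alpha>2$. In particular, it is connected. The leaves of $\mathcal C$ are mutually congruent homogeneous complex hypersurfaces, isometric to the complex hyperbolic space $\mathbb CH^{n-1}(-4)$.*

*Proof.* A point of the quadric with $\langle z,\bar u\rangle\ne0$ has a unique representative

$$
z=\varepsilon+t\bar\varepsilon+\sigma u+\bigl(\tfrac12\langle y,y\rangle-t(1+\sigma)\bigr)\bar u+y,
\qquad t,\sigma\in\mathbb C,\quad y\in\mathbb C^{n-2}.
$$

Here the coefficient of $\bar u$ is forced by $\langle z,z\rangle=0$. In these coordinates $f=t$, and

$$
\rho:=-\langle z,\bar z\rangle=(1-|t|^2)(1+2\operatorname{Re}\sigma)-|y|^2+\operatorname{Re}\bigl(\bar t\,\langle y,y\rangle\bigr).
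$$

The map $(t,\sigma,y)\mapsto(t,\log\rho,\operatorname{Im}\sigma,y)$ is a diffeomorphism from $D=\{|t|<1,\ \rho>0\}$ onto $\Delta\times\mathbb R^{2n-2}$. So $D$ is a connected subset of (1). It contains $Q$ by Lemma 2, and hence $D=Q$.

It follows that $M_\alpha\cong\Gamma_\alpha\times\mathbb R^{2n-2}$. The curve $\Gamma_0$ is a diameter of $\Delta$. For $\alpha>0$, the curve $\Gamma_\alpha$ is the part in $\Delta$ of the circle with centre $1/\alpha$ and radius $1/\alpha$. It is an open arc if $\alpha\le2$ and the whole circle if $\alpha>2$.

The fibres of $f$ are connected, so those over $\Gamma_\alpha$ are the leaves. By Lemma 3 they are all congruent to $f^{-1}(0)$, and this fibre is homogeneous (take $m=\mathrm{id}$).

The metric of $Q$ is the complex Hessian of $-\log(-\langle z,\bar z\rangle)$ for any local holomorphic representative $z$. Indeed, this Hessian is independent of the representative and is $G$-invariant. It equals $|dx|^2$ at $o$, because $-\langle z,\bar z\rangle=1-|x|^2+O(|x|^4)$ in (2).

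On $f^{-1}(0)$ we have $\rho=|1+\sigma|^2-|\sigma|^2-|y|^2$. Thus $Z=(\sigma,y)/(1+\sigma)$ maps this fibre biholomorphically onto the unit ball of $\mathbb C^{n-1}$, and

$$
-\log\rho=-\log(1-|Z|^2)-\log|1+\sigma|^2.
$$

The last term is pluriharmonic, and the first is the potential of $\mathbb CH^{n-1}(-4)$. ∎

### Reeb curves

Let $B=\{[\varepsilon-a\bar\nu]:|a|<1\}$. In the chart $(a,b,w)$ it is the fixed set of the element $(a,b,w)\mapsto(a,-b,iw)$ of $K$. So $B$ is totally geodesic, and its normal spaces are $\{da=0\}$. By (3) these are the spaces $\ker df$ along $B$. Hence $B\cap M_\alpha$ is orthogonal to $\mathcal C$, and is the Reeb curve through $o$.

On $B$ we have $f=a$, and the potential above gives the metric $|da|^2/(1-|a|^2)^2$ of $\mathbb CH^1(-4)$. This metric is Euclidean to first order at $0$, where $\Gamma_\alpha$ has Euclidean curvature $\alpha$. By homogeneity, every Reeb curve of $M_\alpha$ is a curve of constant geodesic curvature $\alpha$ in a totally geodesic $\mathbb CH^1(-4)$.

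### Comparison with Berndt's construction

This last paragraph uses the notation of [1]. The real structures at $o$ are the maps $x\mapsto e^{i\theta}\bar x$. The normal $\zeta_o=-\bar\nu$ is $\mathfrak A$-isotropic, the subspace $\mathcal Q$ is the $w$-space, and $\mathcal C\ominus\mathcal Q$ is the $b$-line. So (4) gives the principal curvature spaces found in [1].

The hypersurfaces themselves also agree. Berndt's are the sets $A_1N_1\cdot\Gamma$, where $\Gamma$ is a complete curve of constant geodesic curvature $\alpha$ in a totally geodesic disc $B_1$, and $Q=A_1N_1\cdot B_1$. The matrices displayed in [1, §4] show two things:

- The tangent space $T_oB_1$ is $\mathbb C\bar\nu$, so $B_1=B$.
- Each element of the Lie algebra $\mathfrak d$ of $A_1N_1$ multiplies $e_1+e_3$ and $e_2+e_4$ by the same real scalar, so $A_1N_1$ preserves $f$.

Therefore $A_1N_1\cdot(B\cap M_\alpha)=M_\alpha$, and the family of Theorem 1 is Berndt's family up to congruence.
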